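\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\newcommand{\ph}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hi}{\mathsf{h}}
\newcommand{\lo}{\mathsf{l}}
\newcommand{\fib}{\operatorname{fib}}

\begin{document}

\title{The Fibonacci scheme is not optimal for one-way gossiping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one-way gossiping, each of $n$ agents has a secret that all the others must learn. In every round the agents form disjoint pairs, and one agent of each pair sends everything it knows to the other. What is the smallest number $r(n)$ of rounds that suffices? The Fibonacci scheme, which goes back to Entringer and Slater (1979), serves any even number $n\leq 2F_{T-1}$ of agents in $T$ rounds. By a lower bound of Even and Monien (1989) it wastes at most one round, which leaves open whether it is optimal. We show that it is not. Let $\ph$ be the golden ratio, so that $2F_{T-1}\approx 0.5528\,\ph^T$. We prove that (i)~for large $T$, any number $n\leq 0.5566\,\ph^T$ of agents, even or odd, can gossip in $T$ rounds, and that (ii)~gossiping in $T\geq 6$ rounds requires $n\leq 0.5675\,\ph^T$, where the Even--Monien bound gives $n\leq 0.7640\,\ph^T$. It follows that (iii)~$r(n)=\lceil \log_\ph n+1.2\rceil$ on a set of integers of logarithmic density $0.96$, and that a positive proportion of the even integers need one round fewer than the Fibonacci scheme uses.
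\end{abstract}

\section{Introduction}\label{sec:intro}

Gossiping is the task of spreading information from every node of a network to every other node. It is needed whenever all processors of a parallel or distributed system must obtain a result that depends on all of their inputs, and it has been studied for more than fifty years; see the surveys~\cite{HHL88,FL94,HKMP96}. In the \emph{telephone} model a call carries information in both directions, while in the \emph{telegraph} (or \emph{one-way}) model it has a sender and a receiver. We work in the telegraph model on the complete graph, as considered by Entringer and Slater~\cite{ES79}.

\begin{definition}[scheme]
A \emph{call} on a finite vertex set $V$ is an ordered pair $(u,v)$ of distinct vertices, the \emph{sender} $u$ and the \emph{receiver} $v$. A \emph{round} is a set of calls in which each vertex occurs at most once. A \emph{scheme} is a finite sequence of rounds.
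\end{definition}

A sender passes on everything it has learned so far. Thus information travels along sequences of calls that are made one after another.

\begin{definition}[gossip scheme]
A vertex $u$ \emph{reaches} a vertex $v$ if $u=v$, or if there are calls $(u_0,u_1),\ldots,(u_{k-1},u_k)$ in strictly increasing rounds with $u_0=u$ and $u_k=v$. In a \emph{gossip scheme} every vertex reaches every vertex. We write $r(n)$ for the smallest number of rounds of a gossip scheme on $n$ vertices.
\end{definition}

The two models and the two usual costs, calls and rounds, give four basic problems on the complete graph. Three of them were solved exactly in the 1970s. The minimum number of calls is $2n-4$ for telephones when $n\geq 4$~\cite{BS72}, and $2n-2$ for telegraphs~\cite{HS74}. The minimum number of telephone rounds is $\lceil\log_2 n\rceil$ for even $n$, and one more for odd $n\geq 3$~\cite{Knodel75}. This paper is about the fourth problem, that of determining $r(n)$.

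Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, let $\ph=(1+\sqrt5)/2$, and put
\[
\fib(n)=\min\{T\geq 2: n\leq 2F_{T-1}\}.
\]
The \emph{Fibonacci scheme}~\cite{ES79,EM89} splits the vertices into two halves which send to each other alternately. It shows that $r(n)\leq\fib(n)$ for every even $n$. Lower bounds with the same leading term $\log_\ph n$ were found independently by Even and Monien~\cite{EM89}, Krumme, Cybenko and Venkataraman~\cite{KCV92}, Labahn and Warnke~\cite{LW94}, and Sunderam and Winkler~\cite{SW93}. The sharpest general bounds for even $n$ that we are aware of are
\begin{equation}\label{eq:old}
2+\lceil\log_\ph (n/2)\rceil\ \leq\ r(n)\ \leq\ \fib(n),
\end{equation}
see~\cite{EM89,HKMP96}. Before rounding up, the two sides are about $\log_\ph n+0.56$ and $\log_\ph n+1.23$. Hence they differ by one for about two thirds of the even integers, in the sense of logarithmic density. This leaves the question of whether the Fibonacci scheme is optimal for every even $n$. To the best of our knowledge, no faster scheme was known for any even $n$.

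There are two obstacles to saving the last round. The first is quantitative. The known lower bounds rest on the fact that one round increases the Euclidean norm of a vector of path counts by a factor of at most $\ph$. The Fibonacci scheme nearly attains this factor except in its first and last few rounds, so only these leave any room. The second is that a count of paths does not show that the paths carry \emph{different} secrets. The Fibonacci scheme avoids repetitions by its cyclic symmetry: each vertex knows an interval of secrets, and each call joins two adjacent intervals. If the first rounds are irregular, then the secrets come in several types, and one call has to avoid repetitions for all types at once. We deal with the first obstacle by a gadget on $18$ vertices. We deal with the second by a general lemma that turns path counts into intervals with arbitrarily small loss (Lemma~\ref{lem:align}).

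\medskip
\noindent\textbf{Our contribution and road-map.}
In Section~\ref{sec:upper} we answer the above question in the negative. We show that, for every constant $c<0.55664\ldots$ and all large $n$, gossiping in $T$ rounds is possible whenever $n\leq c\,\ph^T$ (Theorem~\ref{thm:upper}). The corresponding constant of the Fibonacci scheme is $0.55278\ldots$. Our construction works equally well for odd and for even $n$.

In Section~\ref{sec:lower} we show that gossiping in $T\geq6$ rounds requires $\lceil n/2\rceil\leq\frac{56}{11}\ph^{T-6}$ (Theorem~\ref{thm:lower}). The proof uses the norm estimate of~\cite{EM89} for the middle rounds, and a sharp inequality for two consecutive rounds near each end. Together, our two theorems give
\[
\lceil\log_\ph n+1.1775\rceil\ \leq\ r(n)\ \leq\ \lceil\log_\ph n+1.2175\rceil
\]
for all sufficiently large $n$. This determines $r(n)$ for $96\%$ of all integers in logarithmic density (Corollary~\ref{cor:exact}). For the other $4\%$ we do not decide between the two possible values.

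The tools that we need, and a short derivation of the Fibonacci scheme from them, are in Section~\ref{sec:prelim}.

\section{Preliminaries and notation}\label{sec:prelim}

We use the identities $\ph^2=\ph+1$ and $\ph^2+1=\ph+2=\sqrt5\,\ph$ without comment. We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm, and $e_x$ for the unit vector of a coordinate $x$.

A round acts linearly on vectors $w\in\RR^V$ of \emph{weights}: for each call $(u,v)$ it replaces $w(v)$ by $w(u)+w(v)$, and it leaves all other weights unchanged. We call the matrix of this map a \emph{round matrix}.

\begin{observation}[cf.~\cite{EM89}]\label{obs:matrix}
Every round matrix has norm at most $\ph$, and its transpose is a round matrix. If a scheme has round matrices $Q_1,\ldots,Q_T$, then $(Q_T\cdots Q_1)_{vu}$ is a non-negative integer, which is positive if and only if $u$ reaches $v$.
\end{observation}

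\begin{proof}
A round matrix is block diagonal with blocks $(1)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, whose norms are $1$ and $\ph$. Transposing it reverses all calls. The last statement follows by expanding the product.
\end{proof}

\subsection{Networks and their lifts}

It is convenient to draw a separate copy of the vertex set for each point in time.

\begin{definition}[network]
A \emph{network} of \emph{width} $k$ and \emph{depth} $D$ is a directed graph with layers $0,\ldots,D$ of $k$ nodes each, in which every arc goes from one layer to the next. The subgraph induced by two consecutive layers must be a node-disjoint union of \emph{wires} and \emph{gates} that covers both layers. A wire is a single arc $x\to x'$, and a gate consists of three arcs $x\to x'$, $x\to y'$, $y\to y'$ on four nodes.
\end{definition}

The nodes of layer $0$ are the \emph{inputs} and those of layer $D$ are the \emph{outputs}. The $(b,a)$ entry of the \emph{matrix} of a network is the number of directed paths from input $a$ to output $b$. In a network \emph{on} $X$, each layer is indexed by the set $X$. Placing one network on $X$ after another multiplies their matrices. A round is a network of depth one, and it remains one if we permute its outputs.

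Conversely, every network gives a scheme with $k$ vertices and $D$ rounds. Deleting the diagonal arc $x\to y'$ of each gate leaves $k$ disjoint paths through all layers. We take these paths as the vertices and the diagonal arcs as the calls. If the network has a path from $a$ to $b$, then the vertex containing $a$ reaches the vertex containing $b$.

To obtain large schemes from small networks we use cyclic lifts, a standard construction~\cite{GT87}. Assign an integer \emph{shift} to each arc. The \emph{sum} of a path is the sum of its shifts, and $P(a,b)\subseteq\ZZ$ denotes the set of sums of all paths from $a$ to $b$.

\begin{lemma}\label{lem:lift}
Consider a network of width $k$ and depth $D$ with shifts. Let $S$ be a set of inputs and $Z$ a set of outputs, with $|S|=|Z|$. Suppose that $P(a,b)$ contains $M$ consecutive integers for all $a\in S$ and $b\in Z$. Then $r(n)\leq D+2$ whenever $kM\leq n\leq 2|S|M$.
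\end{lemma}

\begin{proof}
Replace each node $x$ by the nodes $(x,i)$, where $i\in\ZZ/M\ZZ$. Replace each arc $x\to x'$ with shift $\sigma$ by the arcs $(x,i)\to(x',i+\sigma)$. Wires and gates are trees, so each becomes $M$ disjoint copies of itself. Thus we get a network of width $kM$. Since $P(a,b)$ meets every residue class modulo $M$, it has a path from $(a,i)$ to $(b,j)$ for all $a\in S$, $b\in Z$ and all $i,j$.

Turn this network into a scheme and add $n-kM$ idle vertices. There are now vertex sets $S'$ and $Z'$, each of size $|S|M\geq n/2$, such that every vertex of $S'$ reaches every vertex of $Z'$. Add a first round in which the vertices outside $S'$ send to distinct vertices of $S'$, and a last round in which the vertices outside $Z'$ receive from distinct vertices of $Z'$. The result is a gossip scheme.
\end{proof}

\subsection{The Fibonacci scheme}

The next lemma is the interval argument behind the Fibonacci scheme, stated for an arbitrary network.

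\begin{lemma}\label{lem:concat}
Consider a network with matrix $B$, and let a finite, possibly empty, interval $I_x$ of integers be given for each input $x$. There are shifts such that, for every output $b$, the set $\bigcup_x (I_x+P(x,b))$ is an interval of $\sum_x B_{bx}|I_x|$ integers.
\end{lemma}

\begin{proof}
We establish the statement for the nodes of each layer in turn. At a node with one incoming arc, give this arc the shift $0$. At a node with two incoming arcs, give one of them the shift $0$, and choose the other shift so that the two incoming intervals become adjacent.
\end{proof}

The \emph{Fibonacci chain} of depth $t$ is the network on $\{\hi,\lo\}$ (``high'' and ``low'') that has the gate $\hi\to\lo$, $\hi\to\hi$, $\lo\to\hi$ between any two consecutive layers. Its matrix is $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)^t$, whose $(\hi,\hi)$ entry is $F_{t+1}$. Apply Lemma~\ref{lem:concat} with $t=T-2$, $I_\hi=\{0\}$ and $I_\lo=\emptyset$, and then Lemma~\ref{lem:lift} with $S=Z=\{\hi\}$ and $M=n/2$. This gives $r(n)\leq T$ for every even $n\leq 2F_{T-1}$, which is the upper bound in~\eqref{eq:old}. By Binet's formula,
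\begin{equation}\label{eq:binet}
2F_{T-1}=c_F\,\ph^T+o(1),\qquad\text{where } c_F=\frac{2}{\ph+2}=0.55278\ldots
\end{equation}

\section{The Fibonacci scheme is not optimal}\label{sec:upper}

In this section we show that $c_F$ can be replaced by any constant smaller than
\begin{equation}\label{eq:c0}
c_0=\frac{26\,\ph^4}{(\ph+2)(38\ph+27)}=c_F\cdot\frac{39\ph+26}{38\ph+27}=0.55664\ldots
\end{equation}
Note that $c_0>c_F$ because $\ph>1$.

We call a positive vector $s\in\RR^X$ \emph{golden} if $X$ is partitioned into pairs $(\hi_i,\lo_i)$ with $s(\hi_i)=\ph\,s(\lo_i)$. Running one step of the Fibonacci chain on every pair is described by a symmetric matrix $\Phi$ with $\Phi s=\ph s$. So golden vectors grow at the largest possible rate, even if different pairs have different weights. This is the freedom that we exploit.

\paragraph*{High-level construction}
Our network has four phases. The last one is a two-round gadget which raises many entries of a certain golden vector $s$ to a common threshold. The first phase is the same gadget run backwards. The second is a mixing phase, after which the path counts from each relevant input are almost proportional to $s$. The third consists of long Fibonacci chains, and it is the only phase whose depth depends on $n$. We choose the shifts so that little is lost through repeated path sums, and then apply Lemma~\ref{lem:lift}.

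\subsection{The gadget}

\begin{lemma}\label{lem:gadget}
There is a golden vector on $18$ vertices, with squared norm $(\ph+2)(38\ph+27)$, and there are two rounds after which $13$ vertices have weight at least $\ph^5$.
\end{lemma}

\begin{proof}
Take four pairs with weights $(\ph^4,\ph^3)$, two pairs with weights $(\ph^3,\ph^2)$ and three pairs with weights $(\ph,1)$. As $\ph^4=3\ph+2$ and $\ph^6=8\ph+5$, the squared norm is
\[
(\ph^2+1)(4\ph^6+2\ph^4+3)=(\ph+2)(38\ph+27).
\]
We denote a call by the current weights of its sender and its receiver. The first round is
\[
\ph^4\to\ph^3\ \text{(four times)},\qquad \ph^2\to\ph\ \text{(twice)},\qquad \ph^3\to\ph,\qquad \ph^3\to1,
\]
and two vertices of weight $1$ are idle. The weights are then as follows.
\[
\begin{array}{l|ccccccc}
\text{weight}&\ph^5&\ph^4&\ph^3&\ph^3+\ph&\ph^3+1&\ph^2&1\\ \hline
\text{number of vertices}&4&4&4&1&1&2&2
\end{array}
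\]
In the second round, the four vertices of weight $\ph^5$ send to the four vertices of weight $\ph^2$ or $1$. This gives eight vertices of weight at least $\ph^5$. Four calls $\ph^4\to\ph^3$ give four more. The call $\ph^3+\ph\to\ph^3+1$ gives the thirteenth, since $2\ph^3+\ph+1=\ph^3+\ph^4=\ph^5$.
\end{proof}

\subsection{The mixing phase}

Fix an integer $K\geq1$. Let $X$ consist of $K$ copies of the gadget and one extra pair with weights $(\ph^2,\ph)$. Let $s$ be the resulting golden vector, so that
\begin{equation}\label{eq:norm}
|X|=18K+2,\qquad \|s\|^2=K(\ph+2)(38\ph+27)+\ph^4+\ph^2.
\end{equation}
Let $E$ be the matrix of the two rounds of Lemma~\ref{lem:gadget}, performed in all copies while the extra pair is idle. There is a set $Z\subseteq X$ with
\begin{equation}\label{eq:targets}
|Z|=13K,\qquad (Es)(b)\geq\ph^5\quad\text{for all } b\in Z.
\end{equation}

Exchanging vertices of equal weight does not change $s$, and we use such exchanges to mix the pairs. We need the following form of the Perron--Frobenius theorem~\cite[Chapter~8]{HJ13}. Let $W$ be a non-negative square matrix whose digraph is strongly connected and aperiodic. If $Ws=W^{\top}s=\ph s$ for a positive vector $s$, then $\ph^{-m}W^m\to ss^{\top}/\|s\|^2$ as $m\to\infty$.

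\begin{lemma}\label{lem:mix}
For every $\varepsilon\in(0,1)$ there are an integer $m$ and a network on $X$ of depth $m+2$ whose matrix $A$ satisfies
\[
A_{xa}\geq\mu\,s(x)\quad\text{for all $x\in X$ and $a\in Z$},\qquad\text{where }\mu=(1-\varepsilon)\frac{\ph^{m+5}}{\|s\|^2}.
\]
\end{lemma}

\begin{proof}
For $0\leq j\leq4$ let $X_j=\{x:s(x)=\ph^j\}$. Note that $|X_0|=3K$ and $|X_1|=3K+1$. Let $\pi$ be a permutation of $X$ whose cycles are the five sets $X_j$. Define $\Pi$ by $\Pi e_x=e_{\pi(x)}$, and put $W=\Pi\Phi$. Then $W$ is the matrix of a network of depth one, and $Ws=W^{\top}s=\ph s$. For each pair, the digraph of $W$ has the arcs
\begin{equation}\label{eq:arcs}
\hi_i\to\pi(\hi_i),\qquad \hi_i\to\pi(\lo_i),\qquad \lo_i\to\pi(\hi_i).
\end{equation}

By~\eqref{eq:arcs}, every weak component is a union of pairs and is closed under $\pi$. For each $j\leq3$ some pair meets both $X_j$ and $X_{j+1}$; for $j=1$ this is the extra pair. Thus the digraph is weakly connected. Now send the flow $s(y)W_{yx}s(x)$ along each arc $x\to y$. The inflow and the outflow at $x$ both equal $\ph\,s(x)^2$. So we have a circulation that is positive on every arc. Hence every arc lies on a cycle, and the digraph is strongly connected.

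Let $d$ be its period. There is a map $\chi:X\to\ZZ/d\ZZ$ that increases by one along every arc. By~\eqref{eq:arcs} we have $\chi(\hi_i)=\chi(\lo_i)$, and therefore $\chi(\pi(x))=\chi(x)+1$ for all $x$. Hence $d$ divides both $|X_0|$ and $|X_1|$, which gives $d=1$.

By Observation~\ref{obs:matrix}, $A=W^mE^{\top}$ is the matrix of a network of depth $m+2$. By the Perron--Frobenius theorem,
\[
\ph^{-m}A_{xa}\ \longrightarrow\ \frac{s(x)\,(Es)(a)}{\|s\|^2}\qquad(m\to\infty).
\]
In view of~\eqref{eq:targets}, every sufficiently large $m$ has the required property.
\end{proof}

\subsection{From path counts to intervals}

Lemma~\ref{lem:mix} provides many paths from every input in $Z$. We need a single choice of shifts for which the path sums fill long intervals for all these inputs simultaneously. We first show that a Fibonacci chain can produce a periodic pattern of sums, with a period that we can choose almost freely.

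For $z=u+v\ph$ with $u,v\in\ZZ$, let $\bar z=u-v/\ph$ be its algebraic conjugate. Conjugation is an automorphism of the ring $\ZZ[\ph]$, which contains $1/\ph=\ph-1$, and $z-\bar z=\sqrt5\,v$. Define the open real intervals
\[
J_\hi=(-1,\,1/\ph),\qquad J_\lo=(1/\ph,\,\ph),
\]
of lengths $\ph$ and $1$. A binary word is \emph{admissible} if it has no two consecutive ones. The next lemma is a known property of expansions in base $\ph$ (see e.g.~\cite{BFGK98}); we include a proof of the form that we need.

\begin{lemma}\label{lem:expansion}
Let $t\geq1$ and $p\in\{\hi,\lo\}$. If $z\in\ZZ[\ph]$ satisfies $0\leq z<\ph^t$ and $\bar z\in J_p$, then $z=\sum_{j=0}^{t-1}d_j\ph^j$ for an admissible word $d_0\cdots d_{t-1}$, where $d_0=1$ if and only if $p=\lo$.
\end{lemma}

\begin{proof}
Choose the digits greedily for $j=t-1,\ldots,0$. Before step $j$ the remainder is smaller than $\ph^{j+1}$. If it is at least $\ph^j$, we set $d_j=1$ and subtract $\ph^j$, which leaves less than $\ph^{j-1}$. Otherwise we set $d_j=0$. The word is therefore admissible. With $y=\sum_jd_j\ph^j$, the final remainder $\rho=z-y$ lies in $[0,1)$, and $\rho<1/\ph$ if $d_0=1$. Summing the even and the odd powers of $-1/\ph$ separately shows that $\bar y\in J_\hi$ if $d_0=0$, and that $\bar y\in J_\lo$ if $d_0=1$. As $J_\hi$ and $J_\lo$ are disjoint, it remains to prove that $\rho=0$.

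Suppose that $\rho=u+v\ph>0$. Both $\bar z$ and $\bar y$ lie in $(-1,\ph)$, so $|\bar\rho|<\ph^2$. Then $\sqrt5\,|v|=|\rho-\bar\rho|<1+\ph^2$, and thus $|v|\leq1$. Since $0<\rho<1$, either $\rho=2-\ph$ or $\rho=\ph-1$. In the first case $\bar\rho=\ph^2$, a contradiction. In the second case $\rho=1/\ph$, so $d_0=0$, and $\bar z=\bar y-\ph<1/\ph-\ph=-1$, again a contradiction.
\end{proof}

In the rest of this subsection we write $t_\hi=t$ and $t_\lo=t-1$.

\begin{lemma}\label{lem:periodic}
Let $R\geq 1$ be an even power of $\ph$, let $L=\kappa+1/\ph$ for an integer $\kappa\geq1$, and let $t\geq2$. The Fibonacci chain of depth $t$ has shifts such that, for every input $p$ and every output $o$, the set $P(p,o)$ contains all integers $\lambda$ with
\[
\lambda\in RJ_p+L\ZZ\qquad\text{and}\qquad LR\ \leq\ \lambda\ \leq\ \frac{L\,\ph^{t_o}}{\sqrt5\,R}-LR .
\]
\end{lemma}

\begin{proof}
Define the additive map $\eta:\ZZ[\ph]\to\ZZ$ by $\eta(u+v\ph)=u+\kappa v$. For $0\leq j<t$, give the shift $\eta(\ph^j/R)$ to the arc $\lo\to\hi$ that leaves layer $j$. All other arcs get the shift $0$. Paths through the chain correspond to admissible words $d_0\cdots d_t$, where $d_j=1$ means that the path visits $\lo$ in layer $j$. The sum of such a path is $\eta\bigl(R^{-1}\sum_{j<t}d_j\ph^j\bigr)$.

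Let $\lambda=y+vL$ be as in the statement, with $y\in RJ_p$ and $v\in\ZZ$. Put $z=(\lambda-\kappa v)+v\ph$. Then $\eta(z)=\lambda$ and $\bar z=y$, so
\[
z=y+\sqrt5\,v=\frac{\sqrt5}{L}\,\lambda+\Bigl(1-\frac{\sqrt5}{L}\Bigr)y .
\]
Since $L\geq\ph$, the last term has absolute value at most $|y|<\sqrt5\,R$. The bounds on $\lambda$ therefore give $0\leq Rz<\ph^{t_o}$. As $R$ is an even power of $\ph$, the conjugate of $Rz$ is $y/R\in J_p$. By Lemma~\ref{lem:expansion}, $Rz$ has an admissible expansion $d_0\cdots d_{t_o-1}$ whose first digit corresponds to $p$. Append $0$ if $o=\hi$, and append $01$ if $o=\lo$. The resulting word describes a path from $p$ to $o$ with sum $\eta(z)=\lambda$.
\end{proof}

We now give the chains widely separated periods. A single integer shift can then position the patterns of all chains independently of each other.

\begin{lemma}\label{lem:align}
Let $s\in\RR^X$ be golden, let $\mu>0$ and let $\varepsilon\in(0,1)$. Let $\mathcal A$ be a network on $X$ with matrix $A$, and let $S$ be a set of inputs with $A_{xa}\geq\mu\,s(x)$ for all $x\in X$ and $a\in S$. Append to $\mathcal A$ a Fibonacci chain of depth $t$ on each pair. If $t$ is sufficiently large, then there are shifts such that, for every output $x$ of the resulting network, the set $\bigcap_{a\in S}P(a,x)$ contains an interval $I_x$ of at least $(1-\varepsilon)^3\mu\,\ph^t s(x)$ integers.
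\end{lemma}

\begin{proof}
Let $(\hi_1,\lo_1),\ldots,(\hi_q,\lo_q)$ be the pairs. For $p\in\{\hi,\lo\}$ we write $p_i$ for the corresponding member of the $i$th pair.

\medskip
\noindent\textbf{Step 1: the periods.}
For $i=1,\ldots,q$ in turn, we choose an even power $R_i\geq1$ of $\ph$ and a number $L_i\in\{1,2,\ldots\}+1/\ph$. Writing
\[
\delta_i=\varepsilon R_i,\qquad \Lambda_i=(1-\varepsilon)(\ph^2+1)\,\mu\,s(\lo_i)\,R_i,
\]
we require that
\begin{equation}\label{eq:periods}
(1-\varepsilon)\Lambda_i\leq L_i\leq\Lambda_i,\qquad \delta_1>1,\qquad \delta_i\geq L_{i-1}+\delta_{i-1}\quad(i\geq2).
\end{equation}
This is achieved by taking each $R_i$ large enough. These numbers have the following property.
\begin{itemize}
\item[$(*)$] For any open intervals $U_1,\ldots,U_q$ of lengths $\delta_1,\ldots,\delta_q$, some integer lies in all the sets $U_i+L_i\ZZ$.
\end{itemize}
Indeed, by~\eqref{eq:periods}, every open interval of length $\delta_i$ contains a translate of $U_{i-1}$ by a multiple of $L_{i-1}$. Starting from $U_q$, we obtain nested translates of $U_q,\ldots,U_1$. The last one has length greater than $1$, so it contains an integer.

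\medskip
\noindent\textbf{Step 2: the shifts of $\mathcal A$.}
In this step all paths lie in $\mathcal A$. For a node $x$ in any layer of $\mathcal A$, let $N(x,p_i)$ be the number of paths from $x$ to the output $p_i$ of $\mathcal A$. Put
\begin{align*}
\omega_i(x)&=(1-\varepsilon)R_i\bigl(\ph\,N(x,\hi_i)+N(x,\lo_i)\bigr),\\
Y_i(x)&=\bigcup_{p\in\{\hi,\lo\}}\bigl(P(x,p_i)+R_iJ_p+L_i\ZZ\bigr)\ \subseteq\ \RR .
\end{align*}
The set $Y_i(x)$ has period $L_i$, and it depends only on the shifts of the arcs after $x$. Going from the last layer to the first, we choose the shifts so that the following holds for all $x$ and $i$.
\begin{itemize}
\item[$(**)$] If $\omega_i(x)>0$, then $Y_i(x)$ contains an open interval of length $\omega_i(x)+\delta_i$.
\end{itemize}
In the last layer, $\omega_i(x)>0$ only if $x=p_i$ for some $p$. Then $Y_i(x)$ contains $R_iJ_p$, whose length is at least $(1-\varepsilon)R_i|J_p|+\varepsilon R_i=\omega_i(x)+\delta_i$. If $x$ has one outgoing arc, we give it the shift $0$, and $x$ inherits $(**)$ from its successor.

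Now let $x$ have two successors $x'$ and $x''$. We give $x\to x'$ the shift $0$, and $x\to x''$ a shift $\sigma$ that is still to be chosen. Then
\[
\omega_i(x)=\omega_i(x')+\omega_i(x''),\qquad Y_i(x)=Y_i(x')\cup\bigl(\sigma+Y_i(x'')\bigr).
\]
If $\omega_i(x')=0$ or $\omega_i(x'')=0$, then $(**)$ holds for this $i$ whatever $\sigma$ is, and we let $U_i$ be any open interval of length $\delta_i$. Otherwise, let $\alpha$ and $\beta$ be the left endpoints of the intervals that $(**)$ provides for $x'$ and $x''$, and let
\[
U_i=\{u\in\RR:\ \alpha+\omega_i(x')<\beta+u<\alpha+\omega_i(x')+\delta_i\}.
\]
For $u\in U_i$, the second interval translated by $u$ overlaps the first, and their union contains $(\alpha,\,\alpha+\omega_i(x)+\delta_i)$. By periodicity, $(**)$ holds for this $i$ whenever $\sigma\in U_i+L_i\ZZ$. By $(*)$, one integer $\sigma$ works for all $i$. This completes the choice of the shifts of $\mathcal A$.

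For $a\in S$, the hypothesis on $A$ gives $\omega_i(a)\geq\Lambda_i\geq L_i$. So $Y_i(a)$ contains an interval longer than its period, and therefore
\begin{equation}\label{eq:full}
Y_i(a)=\RR\qquad\text{for all $a\in S$ and all $i$}.
\end{equation}
Let $C$ be an upper bound on the absolute values of all path sums in $\mathcal A$. Nothing chosen so far depends on $t$.

\medskip
\noindent\textbf{Step 3: the chains.}
Give the $i$th chain the shifts of Lemma~\ref{lem:periodic} with parameters $R_i$ and $L_i$. For an output $x=o_i$ of this chain, let $I_x$ be the set of integers $\lambda$ with
\[
C+L_iR_i\ \leq\ \lambda\ \leq\ \frac{L_i\,\ph^{t_o}}{\sqrt5\,R_i}-C-L_iR_i .
\]
Let $\lambda\in I_x$ and $a\in S$. By~\eqref{eq:full}, for some $p$ there is a path in $\mathcal A$ from $a$ to $p_i$ whose sum $\tau$ satisfies $\lambda-\tau\in R_iJ_p+L_i\ZZ$. Since $|\tau|\leq C$, Lemma~\ref{lem:periodic} gives a path with sum $\lambda-\tau$ through the chain from $p_i$ to $x$. Hence $\lambda\in P(a,x)$. Finally, by~\eqref{eq:periods},
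\[
\frac{L_i\,\ph^{t_o}}{\sqrt5\,R_i}\ \geq\ (1-\varepsilon)^2\mu\,s(\lo_i)\,\ph^{t_o+1}\ =\ (1-\varepsilon)^2\mu\,\ph^t s(x).
\]
As $C+L_iR_i$ does not depend on $t$, the interval $I_x$ has the required size for all large $t$.
\end{proof}

\subsection{The faster scheme}

\begin{theorem}\label{thm:upper}
Let $0<c<c_0$, with $c_0$ as in~\eqref{eq:c0}. Then $r(n)\leq\lceil\log_\ph(n/c)\rceil$ for all sufficiently large $n$. In particular, $r(n)<\fib(n)$ for infinitely many even $n$.
\end{theorem}

\begin{proof}
By~\eqref{eq:c0} and~\eqref{eq:norm}, we can fix $K$ and $\varepsilon\in(0,1)$ such that
\[
c':=(1-\varepsilon)^4\,\frac{26K\,\ph^4}{\|s\|^2}>c .
\]
Fix $m$, $\mu$ and a network $\mathcal A$ as in Lemma~\ref{lem:mix}. Given a large $n$, put $T=\lceil\log_\ph(n/c)\rceil$ and $t=T-m-6$. Apply Lemma~\ref{lem:align} to $\mathcal A$ with $S=Z$. Then append the two rounds with matrix $E$, and give them the shifts that Lemma~\ref{lem:concat} provides for the intervals $I_x$.

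The resulting network has width $18K+2$ and depth $(m+2)+t+2=T-2$. For all $a,b\in Z$, the set $P(a,b)$ contains an interval of $\sum_xE_{bx}|I_x|$ integers. By~\eqref{eq:targets},
\[
\sum_xE_{bx}|I_x|\ \geq\ (1-\varepsilon)^3\mu\,\ph^t(Es)(b)\ \geq\ (1-\varepsilon)^4\,\frac{\ph^{m+t+10}}{\|s\|^2}\ =\ \frac{c'\ph^T}{26K}.
\]
Let $M=\lceil n/(26K)\rceil$. Since $n\leq c\,\ph^T$ and $c<c'$, we have $M\leq c'\ph^T/(26K)$ for large $n$. Since $18K+2<26K$, we also have $(18K+2)M\leq n\leq 26KM=2|Z|M$ for large $n$. Lemma~\ref{lem:lift} now gives $r(n)\leq T$.

For the last statement, take $c\in(c_F,c_0)$ and $n=2F_{T-1}+2$. For large $T$ we have $n\leq c\,\ph^T$ by~\eqref{eq:binet}, and so $r(n)\leq T<\fib(n)$.
\end{proof}

\section{A nearly matching lower bound}\label{sec:lower}

In this section we show that the constant $c_0$ is within $2\%$ of the best possible. In Section~\ref{sec:two} we bound what any two-round gadget can achieve, whether or not its weights are golden. In Section~\ref{sec:exact} we apply this bound at both ends of a gossip scheme.

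\subsection{A sharp inequality for two rounds}\label{sec:two}

\begin{lemma}\label{lem:weak}
Let $Q,Q'$ be round matrices, let $w$ be a non-negative vector, and let $\theta>0$. Then at most $\frac{56}{11}\|w\|^2/\theta^2$ entries of $Q'Qw$ are at least $\theta$.
\end{lemma}

\begin{proof}
By scaling we may assume that $\theta=8$. If $N$ entries are at least $8$, we must show that $88N\leq7\|w\|^2$. We measure the weights between the two rounds with the potential
\[
g(x)=\begin{cases}
\max\bigl\{0,\ \min\{28x-58,\ 21x-36,\ 14x-12\}\bigr\}, & 0\leq x\leq4,\\
\min\bigl\{88,\ \max\{28x-78,\ 21x-44,\ 14x-12\}\bigr\}, & 4\leq x<8,\\
176, & x\geq8.
\end{cases}
\]
The function $g$ is non-decreasing, $g(0)=0$, and $g(x)+g(8-x)=88$ for $0<x<8$. We claim that, for all $x,y\geq0$,
\begin{align}
88\,\bigl(\mathbf 1_{x\geq8}+\mathbf 1_{x+y\geq8}\bigr)&\leq g(x)+g(y),\label{eq:second}\\
g(x)+g(x+y)&\leq7(x^2+y^2).\label{eq:first}
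\end{align}
Here $x$ is the weight of a sender and $y$ the weight of its receiver. The case $x=0$ covers an idle vertex of weight $y$. Summing~\eqref{eq:second} over the second round and~\eqref{eq:first} over the first round gives $88N\leq\sum_v g\bigl((Qw)(v)\bigr)\leq7\|w\|^2$, as required.

Inequality~\eqref{eq:second} is clear if $x\geq8$, if $y\geq8$, or if $x+y<8$. Otherwise $0<x<8$ and $y\geq8-x$, so $g(x)+g(y)\geq88$.

To prove~\eqref{eq:first}, we first note that
\begin{equation}\label{eq:lines}
\begin{aligned}
g(x)&\leq\min\{28x-58,\ 21x-36\},\\
g(x)&\leq\max\{14x-12,\ 21x-44,\ 28x-78\}
\end{aligned}
\qquad\text{whenever $x<8$ and $g(x)>0$.}
\end{equation}
Only the first inequality for $x>4$ needs an argument. There the minimum equals $21x-36$. On $[4,6]$ this is at least each of the three linear functions in the second line, and for $x\geq 6$ it exceeds $88$.

Put $z=x+y$. Adding the inequalities $7x^2\geq(\alpha+\beta)x-(\alpha+\beta)^2/28$ and $7y^2\geq\beta y-\beta^2/28$ gives, for all real $\alpha,\beta$,
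\begin{equation}\label{eq:tangent}
7(x^2+y^2)\ \geq\ \alpha x+\beta z-\frac{(\alpha+\beta)^2+\beta^2}{28}.
\end{equation}

\noindent\textbf{Case A.} $z<8$ and $g(x)=0$. We may assume that $g(z)>0$, so $g(z)\leq28z-58$ by~\eqref{eq:lines}. For $(\alpha,\beta)=(0,28)$, the right-hand side of~\eqref{eq:tangent} is $28z-56$, which is larger.

\medskip
\noindent\textbf{Case B.} $z<8$ and $g(x)>0$. Then also $g(z)>0$. Apply the first line of~\eqref{eq:lines} to $x$ and the second to $z$. It follows that $g(x)+g(z)$ is at most one of
\[
28x+14z-70,\qquad 28x+21z-102,\qquad 21x+28z-114 .
\]
For $(\alpha,\beta)=(28,14)$, $(28,21)$ and $(21,28)$, the fraction in~\eqref{eq:tangent} equals $70$, $101.5$ and $113.75$, respectively. So each of the three expressions is at most $7(x^2+y^2)$.

\medskip
\noindent\textbf{Case C.} $x<8\leq z$. Then $y\geq8-x>0$ and $g(z)=176$. Hence, for every real $\alpha$,
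\[
7(x^2+y^2)-g(z)\ \geq\ 48+14(x-4)^2\ \geq\ 48+\alpha(x-4)-\frac{\alpha^2}{56}.
\]
For $\alpha=0,14,21,28$, the right-hand side equals $48$, $14x-11.5$, $21x-43.875$ and $28x-78$, respectively. By the second line of~\eqref{eq:lines}, one of these is at least $g(x)$.

\medskip
\noindent\textbf{Case D.} $x\geq8$. Then $g(x)+g(z)=352<448\leq7x^2$.
\end{proof}

The constant $56/11$ cannot be lowered. Start with two copies of the weights $5,3,3,1,0$, so that $\|w\|^2=88$. In each copy, make the calls $5\to3$ and $3\to1$ in the first round, and the calls $8\to0$ and $5\to3$ in the second. In the second round, also make a call between the two vertices of weight~$4$. Then seven vertices have weight $8$.

\subsection{The exact number of rounds for most $n$}\label{sec:exact}

\begin{theorem}\label{thm:lower}
If there is a gossip scheme on $n$ vertices with $T\geq6$ rounds, then $\lceil n/2\rceil\leq\frac{56}{11}\,\ph^{T-6}$.
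\end{theorem}

\begin{proof}
Let $Q_1,\ldots,Q_T$ be the round matrices, and put $\nu=\lceil n/2\rceil$ and $\gamma=56/11$. Let $S$ be the set of vertices that do not send in round $1$, and $Z$ the set of vertices that do not receive in round $T$. Both sets have at least $\nu$ elements. Every $a\in S$ reaches every $b\in Z$ using only the rounds $2,\ldots,T-1$. Write
\[
A=Q_3Q_2,\qquad H=Q_{T-3}\cdots Q_4,\qquad B=Q_{T-1}Q_{T-2},
\]
where $H$ is the identity if $T=6$. By Observation~\ref{obs:matrix}, we have $\|H\|\leq\ph^{T-6}$ and $(BHA)_{ba}\geq1$ for all $a\in S$ and $b\in Z$.

Let $w$ be the point of smallest norm in the convex hull of $\{Ae_a:a\in S\}$. It is non-negative, and it satisfies $(BHw)(b)\geq1$ for all $b\in Z$. In particular $w\neq0$. Lemma~\ref{lem:weak}, applied to the vector $Hw$ with $\theta=1$, gives
\[
\nu\ \leq\ \gamma\,\ph^{2(T-6)}\|w\|^2 .
\]
By the minimality of $\|w\|$ we have $\langle Ae_a-w,\,w\rangle\geq0$, that is $(A^{\top}w)(a)\geq\|w\|^2$, for all $a\in S$. The matrix $A^{\top}$ is a product of two round matrices. So Lemma~\ref{lem:weak}, applied to $w$ with $\theta=\|w\|^2$, gives
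\[
\nu\ \leq\ \gamma/\|w\|^2 .
\]
Multiplying the two inequalities yields $\nu^2\leq\gamma^2\ph^{2(T-6)}$.
\end{proof}

Let $\xi(n)$ denote the fractional part of $\log_\ph n$. The integers $n$ for which $\xi(n)$ lies in a given subinterval of $[0,1)$ have logarithmic density equal to the length of that interval. The same holds within the even integers and within the odd integers.

\begin{corollary}\label{cor:exact}
The following statements hold.
\begin{enumerate}
\item[(i)] For all sufficiently large $n$,
\[
\lceil\log_\ph n+1.1775\rceil\ \leq\ r(n)\ \leq\ \lceil\log_\ph n+1.2175\rceil .
\]
In particular, $r(n)=\lceil\log_\ph n+1.2\rceil$ unless $0.7825<\xi(n)\leq0.8225$.
\item[(ii)] For all sufficiently large even $n$ with $0.7682\leq\xi(n)\leq0.7825$, we have $r(n)=\fib(n)-1$.
\item[(iii)] For all even $n$ with $12\leq n\leq110$, we have $r(n)=\fib(n)$.
\end{enumerate}
\end{corollary}

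\begin{proof}
A scheme can be padded with empty rounds, so Theorem~\ref{thm:lower} with $T=6$ shows that $r(n)\geq7$ for $n\geq11$. For such $n$ it therefore gives $r(n)\geq\log_\ph n+6-\log_\ph(112/11)$, where $6-\log_\ph(112/11)=1.17758\ldots$. The upper bound in~(i) follows from Theorem~\ref{thm:upper}, since $\log_\ph(1/c_0)=1.21739\ldots$.

For $n$ as in~(ii), part~(i) gives $r(n)=\lfloor\log_\ph n\rfloor+2$. Since $\log_\ph(1/c_F)=1.23185\ldots$, equation~\eqref{eq:binet} gives $\fib(n)=\lfloor\log_\ph n\rfloor+3$.

For $T=6,\ldots,10$, the integer parts of $\frac{56}{11}\ph^{T-6}$ are $5,8,13,21,34$, which are the numbers $F_{T-1}$. If $12\leq n\leq110$, then $6\leq\fib(n)-1\leq10$, and so Theorem~\ref{thm:lower} rules out a gossip scheme with $\fib(n)-1$ rounds. This proves~(iii).
\end{proof}

\section{Concluding remarks}

We have shown that the Fibonacci scheme is not always optimal, but we have not found a formula for $r(n)$ that holds for every $n$. Let $N(T)$ be the largest $n$ with $r(n)\leq T$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, every limit point of $N(T)/\ph^T$ lies between $0.5566$ and $0.5675$. Does the sequence converge, and to what value? We do not claim that the gadget of Lemma~\ref{lem:gadget} is the best one. On the other side, Lemma~\ref{lem:weak} is sharp, so the natural next step is its analogue for three or more rounds.

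Our construction needs $n$ to be very large, because of the mixing phase and the widely separated periods. What is the smallest even $n\geq12$ with $r(n)<\fib(n)$? By Corollary~\ref{cor:exact} it is at least $112$.

Finally, in the telephone model an odd number $n\geq3$ of agents always needs one round more than $n+1$ agents do. By Corollary~\ref{cor:exact}, in the telegraph model this happens for at most $4\%$ of the odd integers, in upper logarithmic density. Is the true proportion zero?

\end{document}
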